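\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\floor{\lfloor}{\rfloor}

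\begin{document}

\title[Jump inequalities without the Ionescu--Wainger theorem]
{Jump inequalities for discrete operators of Radon type\\
without the Ionescu--Wainger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\ell^p$ jump inequalities, $1<p<\infty$, of
Mirek, Stein, and Zorin-Kranich for discrete averaging and truncated singular
Radon transforms. The Ionescu--Wainger multiplier theorem, on which the earlier
proofs rest, is replaced by a weighted $\ell^2$ inequality that comes from
Plancherel's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to simplify the proof of the endpoint jump
inequalities for discrete operators of Radon type, due to Mirek, Stein, and
Zorin-Kranich \cite[Theorem 1.9]{MSZ20c}. Their theorem is restated below as
Theorem~\ref{thm:main}, and we prove it in its original generality. What is new
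is an elementary treatment of signed sums over one block of scales, see
Theorem~\ref{thm:block}. We start with the definitions.

\subsection{Basic setup}
Let $\Gamma\subset\N_0^k\setminus\{0\}$ be a finite set of $d$ multi-indices. We
label the coordinates of $\R^d$ and $\Z^d$ by $\Gamma$, and we put
$(y)^\Gamma:=(y^\gamma)_{\gamma\in\Gamma}$ for $y\in\R^k$. Let
$\Omega\subset\R^k$ be open and convex, with
$B(0,c_\Omega)\subseteq\Omega\subseteq B(0,1)$ for some $c_\Omega>0$, and write
$\Omega_t:=t\Omega$. The operators under study are
\begin{align*}
M_tf(x)&:=\frac{1}{\#(\Omega_t\cap\Z^k)}\sum_{y\in\Omega_t\cap\Z^k}f(x-(y)^\Gamma),\\
H_tf(x)&:=\sum_{y\in\Omega_t\cap\Z^k\setminus\{0\}}f(x-(y)^\Gamma)K(y),
\qquad x\in\Z^d.
\end{align*}
Here $K:\R^k\setminus\{0\}\to\bbC$ satisfies, for some $\sigma\in(0,1]$,
\begin{gather}
\abs{K(x)}\le\abs{x}^{-k},\qquad
\abs{K(x)-K(x+y)}\le\abs{y}^{\sigma}\abs{x}^{-k-\sigma}
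\quad\text{if }\abs{y}\le\abs{x}/2,\label{eq:CZ}\\
\int_{\Omega_R\setminus\Omega_r}K(y)\dif y=0
\quad\text{if }0<r<R<\infty.\label{eq:cancel}
\end{gather}

For a complex function $F$ on a subset of $\R$, let $N_\lambda(F)$ be the
supremum of all $J$ for which there are $t_0<\dots<t_J$ with
$\abs{F(t_i)-F(t_{i-1})}\ge\lambda$ for $1\le i\le J$. Let $V^r(F)$ be the
supremum of $(\sum_i\abs{F(t_i)-F(t_{i-1})}^r)^{1/r}$ over all finite increasing
sequences. For a family $(F_t)$ of functions on a measure space $X$, set
\[
J_2^p((F_t)_t):=\sup_{\lambda>0}\,
\norm[\big]{\lambda N_\lambda(t\mapsto F_t)^{1/2}}_{L^p(X)}.
\]
This quantity is at most $\norm{V^2(t\mapsto F_t)}_{L^p(X)}$.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $p\in(1,\infty)$, and let $T_t$ stand for $M_t$ or for $H_t$. There is
$C_p<\infty$ such that all $f\in\ell^p(\Z^d)$ satisfy
\[
J_2^p((T_tf)_{t\ge1})\le C_p\norm{f}_{\ell^p(\Z^d)}.
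\]
\end{theorem}

The maximal and $r$-variational inequalities for $r>2$, the extension to
arbitrary polynomial mappings, and the ergodic theorem in
\cite[Section 1]{MSZ20c} are deduced there from this statement by interpolation,
lifting, and transference. Those deductions apply unchanged.

Apart from textbook material, we quote two results. One is Weyl's estimate in a
single variable, stated as Lemma~\ref{lem:weyl1}. The other is the following
real-variable theorem, which is also an input to \cite{MSZ20c}. It goes back to
\cite{JSW08} and involves no arithmetic.

\begin{theorem}[{\cite[Theorems 1.22 and 1.30]{MSZ20b}}]\label{thm:cont}
For $t\ge0$, let $\nu_t$ be the image under $y\mapsto(y)^\Gamma$ of the measure
\[
\abs{\Omega_{2^t}}^{-1}\one_{\Omega_{2^t}}(y)\dif y,
\qquad\text{or of the measure}\qquad
K(y)\one_{\Omega_{2^t}\setminus\Omega_1}(y)\dif y.
\]
If $p\in(1,\infty)$, $r>2$, and $\bbI\subset[0,\infty)$ is countable, then
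\[
J_2^p((\nu_t*F)_{t\in\bbI})+\norm{V^r(\nu_t*F:t\in\bbI)}_{L^p(\R^d)}
\lesssim_{p,r}\norm{F}_{L^p(\R^d)}.
\]
\end{theorem}

The bound for $V^r$ is the usual consequence of the jump bound, see
\cite[(1.4)]{MSZ20b} and the discussion following it. In that paper the singular
integral is taken over the complement of $\Omega_{2^t}$, which only changes the
sign of the increments.

\subsection{Historical background}
Bourgain \cite{Bou89} proved the maximal inequality for polynomial averages for
all $p>1$. His passage from $\ell^2$ to $\ell^p$ uses a logarithmic bound for the
maximal function over the radii $N_0<N<N_0^2$ \cite[Lemma 7.32]{Bou89}. The proof
of that bound depends on the positivity of the kernels. A recent
noncommutative version of this approach, combined with a decomposition by common
denominators, is in \cite{HLRW26}.

For singular Radon transforms the full range of $p$ was reached by Ionescu and
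Wainger \cite{IW06}, through a multiplier theorem for specially constructed sets
of fractions. Their theorem underlies the variational estimates of \cite{MST17},
and a Hilbert space valued version of it underlies the proof of
Theorem~\ref{thm:main} in \cite{MSZ20c}. S{\l}omian \cite{Slo22} gave another
proof for $M_t$ by a bootstrap argument, which uses the same vector-valued
theorem. The multiplier theorem has since been clarified and strengthened
\cite{Pie21,Tao21,KMPWW24,KMSZ26}. All earlier proofs of Theorem~\ref{thm:main}
that we know of use some form of it.

\subsection{Overview of the paper and methods}
The Ionescu--Wainger theorem supplies projections onto the major arcs that are
nearly bounded on $\ell^p$. We do not construct such projections.
Section~\ref{sec:block} shows directly that a signed sum of increments of
$T_{2^t}$ over $t\in[n,2n]$ has norm $O(n^\varepsilon)$ on $\ell^p$. There are
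three steps.
\begin{enumerate}
\item Up to a small error, such a sum is an averaging operator followed by an
$\ell^2$-bounded operator that almost commutes with rational modulations. This
gives an $\ell^2$ estimate with a trigonometric polynomial as a weight
(Lemma~\ref{lem:weighted}).
\item Any power of the contribution of the coarse scales looks like a
trigonometric polynomial when viewed at the fine scales
(Lemma~\ref{lem:local}). It can therefore serve as the weight.
\item Repeated bisection of the set of scales bounds every even moment with a
loss of $n^3$. The exponent $3$ does not depend on the moment, so the loss
in the norm is an arbitrarily small power of $n$.
\end{enumerate}

Section~\ref{sec:jumps} deduces Theorem~\ref{thm:main} by comparison with a
periodic model. The model is defined through step functions, so that
Theorem~\ref{thm:cont} applies to it at once. Hence the sampling principle for
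jumps and the description of $J_2^p$ as an interpolation space \cite{MSZ20a} are
not needed either. Section~\ref{sec:radon} and Appendix~\ref{sec:weyl} prove
the standard exponential sum estimates that we use. No lemma of \cite{MSZ20c} is
assumed. We do not reprove the multiplier theorem of that paper, nor its axiomatic
theorem that also covers operators over the primes.

Several ideas are borrowed. The closest earlier argument is
\cite[Section 7]{Bou89}. From it we take the blocks of scales, the factorial
moduli, the passage to separated scales, the comparison with an average at a
finer scale, and the device of approximating the factors of a product one after
another with increasing precision. Steps (1) and (3) are what allows us to
dispense with positivity. Gauss sums are represented by a short average also in
\cite{Tro19,MSZ20c}, and the splitting in step (1) is suggested by the adelic
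point of view of \cite{Tao21}. Step (3) is in the spirit of the John--Nirenberg
inequality and of the induction on scales in \cite{BG11}. The fine grid that makes
the short variations trivial comes from \cite{ZK15}, the variational
Rademacher--Menshov inequality from \cite{LL12,MT16}, and
Lemma~\ref{lem:transfer} is an elementary relative of the sampling principle of
\cite{MSW02}.

\subsection{Notation}
\begin{enumerate}
\item Implicit constants may depend on $k,\Gamma,\Omega,\sigma$ and on the fixed
exponents in a statement. They never depend on the scales or the functions. We
write $\norm{\cdot}_p$ for the norm of $\ell^p(\Z^d)$.
\item We put $e(x):=e^{2\pi ix}$ and $\hat f(\xi):=\sum_xf(x)e(\xi\cdot x)$, and
likewise for measures. Points of $\T^d$ are represented in $[-1/2,1/2)^d$.
\item For $t\ge0$, let
$\abs{\theta}_t:=\max_\gamma2^{t\abs{\gamma}}\abs{\theta_\gamma}$. Thus
$\abs{\theta}_{t+h}\ge2^h\abs{\theta}_t$ for $h\ge0$. For $j\in\N_0$, let
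\[
U_j:=\{x\in\Z^d:\abs{x_\gamma}\le2^{(j+1)\abs{\gamma}}\text{ for all }\gamma\},
\]
and let $2U_j:=U_j+U_j$ and $3U_j:=U_j+U_j+U_j$.
\item We put $\T[Q]:=\{\alpha\in\T^d:Q\alpha=0\}$. For $\alpha\in\T[Q]$, the
Gauss sum
\[
G(\alpha):=Q^{-k}\sum_{y\in\{1,\dots,Q\}^k}e(\alpha\cdot(y)^\Gamma)
\]
does not depend on the choice of $Q$.
\item For $D\ge1$, let $\calR(D)$ be the set of points of order at most $D$ in the
group $\T^d$. It has at most $D^{d+1}$ elements, they are $D^{-2}$-separated, and
$\calR(D)\pm\calR(D')\subseteq\calR(DD')$. The major arcs are
\[
\frakM(t,D):=\{\alpha+\theta:\alpha\in\calR(D),\ \abs{\theta}_t\le D\}\subseteq\T^d.
\]
\item We fix a smooth $\phi:\R^d\to[0,1]$ that equals $1$ on $[-1,1]^d$ and is
supported in $[-2,2]^d$. If $z\in\Z^d$ and $0<\rho_\gamma\le(8Q)^{-1}$, then
\begin{equation}\label{eq:bump}
\sum_{\alpha\in\T[Q]}e(\alpha\cdot z)\,
\phi\big(((\xi-\alpha)_\gamma/\rho_\gamma)_\gamma\big)
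\quad\text{has a kernel of $\ell^1$ norm $O(1)$.}
\end{equation}
Indeed, the kernel equals
$\check\phi((\rho_\gamma x_\gamma)_\gamma)\prod_\gamma(Q\rho_\gamma)$ for
$x\in z+Q\Z^d$ and vanishes elsewhere.
\end{enumerate}

\section{A multiplier theorem for one block of scales}\label{sec:block}

From now on scales are measured logarithmically. For $t\ge0$, let $\mu_t$ be the
kernel of $T_{2^t}$, and let $\nu_t$ be the matching measure from
Theorem~\ref{thm:cont}. For an interval $I=[t_1,t_2]$, write
$\mu_I:=\mu_{t_2}-\mu_{t_1}$ and $\nu_I:=\nu_{t_2}-\nu_{t_1}$.

Fix $a\in\N$. For $s\in\N_0$ we always write
\[
n:=2^s,\qquad W:=2^{s^2}.
\]
Let $\calI_s$ be the family of $n^{a+1}$ closed intervals of length $n^{-a}$ that
tile $[n,2n]$. For $I\in\calI_s$, let $j(I)$ be the integer $j$ with
$I\subseteq[j,j+1]$.

\begin{theorem}\label{thm:block}
Let $p\in(1,\infty)$ and $\varepsilon>0$. For all $s\in\N_0$ and all coefficients
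with $\abs{\omega_I}\le1$, we have
\[
\norm[\Big]{\sum_{I\in\calI_s}\omega_I\,\mu_I*f}_p
\lesssim_{a,p,\varepsilon}n^\varepsilon\norm{f}_p.
\]
\end{theorem}

For each fixed $s$ this is trivial. Throughout the section we therefore take $s$
large in terms of all fixed parameters. Then $W$ exceeds any fixed power of $n$,
while any fixed power of $W$ is less than $2^{n/4}$.

\subsection{Input from the circle method}
The following standard facts are proved in Section~\ref{sec:radon}.

\begin{proposition}\label{prop:input}
There is $c\in(0,1]$ such that the following holds for every $j\in\N_0$ and every
closed interval $I\subseteq[j,j+1]$.
\begin{enumerate}[label=\textup{(\textbf{\Alph*})}]
\item\label{A} The kernel $\mu_I$ is supported in $U_j$, and
$\norm{V^1(\mu_t:t\in I)}_1\lesssim\abs{I}+2^{-j}$.
\item\label{B} The total variation of $\nu_I$ is $O(\abs{I})$, and
$\abs{\hat\nu_I(\theta)}\lesssim
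\min\{\abs{I}\abs{\theta}_j,\ \abs{\theta}_j^{-c}\}$.
\item\label{C} If $D\ge1$ and $\xi\notin\frakM(j,D)$, then
$\abs{\hat\mu_I(\xi)}\lesssim D^{-c}$. If $\alpha$ has order $q$, then
$\abs{G(\alpha)}\lesssim q^{-c}$.
\item\label{D} If $\alpha$ has order $q$ and $\theta\in\R^d$, then
\[
\hat\mu_I(\alpha+\theta)=G(\alpha)\hat\nu_I(\theta)
+O\big((q2^{-j}(1+\abs{\theta}_j))^c\big).
\]
\end{enumerate}
\end{proposition}

For $I\in\calI_s$, define
\[
\Psi_I(\theta):=\hat\nu_I(\theta)\one_{\{\abs{\theta}_{j(I)}\le W\}}.
\]
All these functions are supported in $\{\abs{\theta}_0\le W2^{-n}\}$. Call a set
$\calJ\subseteq[n,2n)\cap\Z$ \emph{separated} if distinct elements of it differ
by at least $s^2$. By \ref{B}, the sum of $\abs{\Psi_I(\theta)}$ over $j(I)=j$ is
$O(\min\{1,\abs{\theta}_j\})$, and it vanishes if $\abs{\theta}_j>W$. Since
$\abs{\theta}_{j+1}\ge2\abs{\theta}_j$, it follows that
\begin{equation}\label{eq:Psi}
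\sum_{I\in\calI_s}\abs{\Psi_I}\lesssim s^2,
\qquad\text{and}\qquad
\sum_{j(I)\in\calJ}\abs{\Psi_I}\lesssim1\quad\text{if $\calJ$ is separated.}
\end{equation}

Let $\kappa$ be the image under $y\mapsto(y)^\Gamma$ of the uniform probability
measure on $\{1,\dots,2^{n/2}\}^k$. It is supported in $U_n$.

\begin{lemma}\label{lem:approx}
Let $\calR(W)\subseteq\Sigma\subseteq\calR(2^{n/4})$ and $I\in\calI_s$. Uniformly
in $\xi\in\T^d$,
\begin{align}
\hat\mu_I(\xi)&=\sum_{\alpha\in\Sigma}G(\alpha)\Psi_I(\xi-\alpha)+O(W^{-c}),
\label{eq:approxG}\\
\hat\mu_I(\xi)&=\hat\kappa(\xi)\sum_{\alpha\in\Sigma}\Psi_I(\xi-\alpha)+O(W^{-c}).
\label{eq:approxK}
\end{align}
\end{lemma}

\begin{proof}
Let $j=j(I)$. The points of $\Sigma$ are $2^{-n/2}$-separated, so at most one
term in each sum is non-zero. Suppose that $\xi=\alpha+\theta$ with
$\alpha\in\Sigma$ and $\abs{\theta}_j\le W$. Then \ref{D} gives
\eqref{eq:approxG}. If $q$ is the order of $\alpha$, then splitting into complete
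periods gives
\[
\hat\kappa(\xi)=\hat\kappa(\alpha)+O(\abs{\theta}_{n/2})
=G(\alpha)+O(q2^{-n/2}+W2^{-n/2}),
\]
and \eqref{eq:approxK} follows. For all other $\xi$ both sums vanish and
$\xi\notin\frakM(j,W)$, so \ref{C} applies.
\end{proof}

\subsection{A weighted $\ell^2$ estimate}
Fix the coefficients $\omega_I$. For $\calJ\subseteq[n,2n)\cap\Z$, put
\[
S_\calJ:=\sum_{j(I)\in\calJ}\omega_I\mu_I.
\]
By \ref{A}, we have $\norm{S_\calJ}_1\lesssim\#\calJ\le n$.

We say that a function $h$ on $\Z^d$ has \emph{complexity at most $D$} if
\[
h(y)=\sum_{\beta\in\calR(D)}b_\beta e(-\beta\cdot y)
\qquad\text{with}\qquad\sum_\beta\abs{b_\beta}\le D.
\]
Such a function is bounded by $D$. A product of functions of complexities at most
$D$ and $D'$ has complexity at most $DD'$.

\begin{lemma}\label{lem:weighted}
If $\calJ$ is separated, $h$ has complexity at most $W^{c/2}$, and $f\in\ell^2$,
then
\[
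\norm{h\cdot(S_\calJ*f)}_2\lesssim\norm{h\cdot(\kappa*f)}_2+\norm{f}_2.
\]
In particular, $\norm{S_\calJ*f}_2\lesssim\norm{f}_2$.
\end{lemma}

\begin{proof}
Let
\[
R(\xi):=\sum_{\alpha\in\calR(W^2)}\ \sum_{j(I)\in\calJ}\omega_I\Psi_I(\xi-\alpha).
\]
At each $\xi$ at most one $\alpha$ contributes, so $\abs{R}\lesssim1$ by
\eqref{eq:Psi}. For $\beta\in\calR(W)$, the set $\Sigma=\calR(W^2)-\beta$
contains $\calR(W)$ and is contained in $\calR(W^3)$. We apply \eqref{eq:approxK}
with this set at the point $\xi-\beta$ and sum over $I$. Since
$n^{a+1}\le W^{c/2}$, we get
\[
\hat S_\calJ(\xi-\beta)=R(\xi)\hat\kappa(\xi-\beta)+O(W^{-c/2}).
\]
The factor $R(\xi)$ is the same for all $\beta$. Hence the Fourier transform of
$h\cdot(S_\calJ*f)$ is
\[
\sum_\beta b_\beta(\hat S_\calJ\hat f)(\xi-\beta)
=R(\xi)\sum_\beta b_\beta(\hat\kappa\hat f)(\xi-\beta)
+O\Big(W^{-c/2}\sum_\beta\abs{b_\beta}\abs{\hat f(\xi-\beta)}\Big).
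\]
The first sum on the right is the Fourier transform of $h\cdot(\kappa*f)$, and
Plancherel's theorem gives the estimate. For the last assertion, take $h=1$.
\end{proof}

\subsection{Local approximation by trigonometric polynomials}

\begin{lemma}\label{lem:local}
For every $m\in\N$ and $A\ge1$ there is $A'$ such that the following holds for
large $s$. Let $j_0\ge n$ be an integer and
$\calJ\subseteq[j_0+s^2,2n)\cap\Z$. Let $f\in\ell^2$ with
$\norm{f}_\infty\le1$, and put $v:=S_\calJ*f$. Then there are functions $h_x$,
$x\in\Z^d$, of complexity at most $n^{A'}$ such that
\[
\Big(\sum_{x\in\Z^d}\abs{v(x+y)^m-h_x(y)}^2\Big)^{1/2}\le n^{-A}\norm{f}_2
\qquad\text{for every }y\in3U_{j_0}.
\]
\end{lemma}

\begin{proof}
Note that $\norm{v}_\infty\lesssim n$. First let $m=1$. Put $t:=j_0+s^2$,
$D:=n^{(A+a+2)/c}$, and
$\eta(\theta):=\phi((2^{t\abs{\gamma}}\theta_\gamma/D)_\gamma)$. The functions
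$\eta(\cdot-\beta)$, $\beta\in\calR(D)$, have disjoint supports. Define
\[
h_x(y):=\sum_{\beta\in\calR(D)}b_\beta(x)e(-\beta\cdot y),
\qquad\text{where}\quad\hat b_\beta:=\eta(\cdot-\beta)\hat v.
\]
By \eqref{eq:bump} with $Q=1$, we have $\norm{b_\beta}_\infty\lesssim n$. So $h_x$
has complexity $O(nD^{d+1})$. For fixed $y$, the function
$x\mapsto v(x+y)-h_x(y)$ is obtained from $f$ by applying the multiplier
\[
\hat S_\calJ(\xi)\Big(e(-\xi\cdot y)
-\sum_{\beta\in\calR(D)}\eta(\xi-\beta)e(-\beta\cdot y)\Big).
\]
If $\xi\notin\frakM(t,D)$, then $\xi\notin\frakM(j,D)$ for all $j\in\calJ$. By
\ref{C}, the multiplier is then $O(n^{a+1}D^{-c})=O(n^{-A-1})$. If instead
$\xi=\beta+\theta$ with $\beta\in\calR(D)$ and $\abs{\theta}_t\le D$, then the
second factor has modulus
\[
\abs{e(-\theta\cdot y)-1}\lesssim\abs{\theta}_{j_0}\le D/W,
\]
and the multiplier is $O(nD/W)$. Both bounds are below $n^{-A}$ for large $s$.
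Plancherel's theorem settles the case $m=1$.

We pass from $m$ to $m+1$. First choose $h_x$, of complexity at most $n^{A_1}$,
that approximates $v^m$ with $A+2$ in place of $A$. Then choose $h_x'$, of
complexity at most $n^{A_2}$, that approximates $v$ with $A+A_1+1$ in place of
$A$. The product $h_xh_x'$ has complexity at most $n^{A_1+A_2}$. With $v$
evaluated at $x+y$ and $h_x,h_x'$ at $y$, we have
\[
v^{m+1}-h_xh_x'=v\,(v^m-h_x)+h_x\,(v-h_x').
\]
The $\ell^2$ norm of this in $x$ is at most a constant times
\[
(n\cdot n^{-A-2}+n^{A_1}\cdot n^{-A-A_1-1})\norm{f}_2=2n^{-A-1}\norm{f}_2,
\]
which suffices for large $s$.
\end{proof}

\subsection{Interaction between fine and coarse scales}

\begin{lemma}\label{lem:bilinear}
Let a separated set be split into non-empty parts $\calJ_-$ and $\calJ_+$ with
$\max\calJ_-<\min\calJ_+$. Let $f\in\ell^2$ with $\norm{f}_\infty\le1$, and put
$u:=S_{\calJ_-}*f$ and $v:=S_{\calJ_+}*f$. Then, for $m\in\N$,
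\[
\norm{uv^m}_2\lesssim_m\norm{v^m}_2+\norm{f}_2.
\]
\end{lemma}

\begin{proof}
Let $j_0:=\max\calJ_-$ and $U:=U_{j_0}$. Both $S_{\calJ_-}$ and $\kappa$ are
supported in $U$. Take the functions $h_x$ given by Lemma~\ref{lem:local} for $v$
with $A=1$. Their complexity is at most $n^{A'}\le W^{c/2}$.

Fix $x$, and let $f_x(y):=f(x+y)\one_{2U}(y)$. Then
$u(x+y)=S_{\calJ_-}*f_x(y)$ for $y\in U$. Since $\kappa$ is a probability
measure, we also have $\abs{\kappa*f_x}\le\one_{3U}$. Lemma~\ref{lem:weighted}
now gives
\[
\sum_{y\in U}\abs{h_x(y)u(x+y)}^2
\lesssim\sum_{y\in3U}\abs{h_x(y)}^2+\sum_{y\in2U}\abs{f(x+y)}^2.
\]
We sum over $x$ and use Lemma~\ref{lem:local} on both sides. For each $y\in3U$,
\[
\sum_x\abs{h_x(y)}^2\lesssim\norm{v^m}_2^2+\norm{f}_2^2.
\]
Since $\norm{u}_\infty\lesssim n$, for each $y\in U$ we have
\[
\norm{uv^m}_2^2\lesssim\sum_x\abs{h_x(y)u(x+y)}^2+\norm{f}_2^2.
\]
Dividing by $\#U$, which is comparable to $\#(3U)$, completes the proof.
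\end{proof}

\subsection{Proof of Theorem~\ref{thm:block}}
Fix $m\in\N$ and $f\in\ell^2$ with $\norm{f}_\infty\le1$. For separated $\calJ$,
put
\[
Y(\calJ):=\norm{S_\calJ*f}_{2m+2}^{2m+2}.
\]
We use two numerical inequalities. For complex $u,v$ and any $C>0$,
\begin{align*}
\abs{u+v}^{2m+2}&\le2\abs{u}^{2m+2}+2\abs{v}^{2m+2}+C_m\abs{uv^m}^2,\\
C\abs{v}^{2m}&\le\abs{v}^{2m+2}+C^m\abs{v}^2.
\end{align*}
For the first one, note that the first two terms on the right suffice unless
$\abs{u}$ and $\abs{v}$ are comparable, and in that case the third term suffices.
For the second one, distinguish whether $\abs{v}^2\ge C$ or not.

Split $\calJ$ into a lower part $\calJ_-$ and an upper part $\calJ_+$, and let
$u,v$ be as in Lemma~\ref{lem:bilinear}. The two inequalities, that lemma, and the
bound $\norm{v}_2\lesssim\norm{f}_2$ from Lemma~\ref{lem:weighted} yield
\[
Y(\calJ)\le2Y(\calJ_-)+3Y(\calJ_+)+O_m(\norm{f}_2^2).
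\]
If $\#\calJ\le1$, then $\norm{S_\calJ}_1\lesssim1$, and so
$Y(\calJ)\lesssim_m\norm{f}_2^2$. Since $\#\calJ\le2^s$, at most $s$ rounds of
bisection reduce any separated set to singletons. Therefore
\[
Y(\calJ)\lesssim_m5^s\norm{f}_2^2\le n^3\norm{f}_2^2.
\]

Taking for $f$ the indicator function of a finite set, we see that convolution
with $S_\calJ$ has restricted type $(2m+2,2m+2)$ with constant
$O_m(n^{3/(2m+2)})$. On $\ell^2$ its norm is $O(1)$. By the Marcinkiewicz
interpolation theorem in its restricted type form, its norm on $\ell^p$ is
$O_{m,p}(n^{3/(2m+2)})$ for $2\le p<2m+2$. By duality the same is true on
$\ell^{p'}$. Finally, $[n,2n)\cap\Z$ is the union of $s^2$ separated sets, namely
its residue classes modulo $s^2$. Choosing $m$ large in terms of $p$ and
$\varepsilon$ proves the theorem.\qed

\section{Jump estimates: proof of the main theorem}\label{sec:jumps}

Fix $p\in(1,\infty)$, put $p_*:=\min\{p,2\}$, and choose $a\in\N$ with
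$a(p_*-1)>1$. Let $\bbI_s$ be the set of endpoints of the intervals in $\calI_s$,
and let $\bbI:=\bigcup_{s\ge0}\bbI_s\subset[1,\infty)$. We have to bound
$J_2^p((\mu_t*f)_{t\ge0})$.

\subsection{Two elementary inequalities}
For a sum that is finite for each $t$, we have
\begin{equation}\label{eq:subadd}
J_2^p\Big(\sum_{i\ge0}F^{(i)}\Big)\lesssim\sum_{i\ge0}(i+1)^2J_2^p(F^{(i)}).
\end{equation}
To see this, suppose that a function changes by at least $\lambda$ across each of
$J$ non-overlapping intervals. Start at the leftmost endpoint. In each interval
in turn, pick an endpoint where the value differs by at least $\lambda/2$ from the
value at the previous pick. This shows that $N_{\lambda/2}\ge J$. Now let
$\lambda_i:=\lambda/(2(i+1)^2)$, so that $\sum_i\lambda_i<\lambda$. Every
$\lambda$-jump of the sum is a $\lambda_i$-jump of some $F^{(i)}$. Hence
$N_\lambda(\sum_iF^{(i)})\le\sum_iN_{\lambda_i/2}(F^{(i)})$, which gives
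\eqref{eq:subadd}.

The second inequality is of Rademacher--Menshov type. For $F$ on
$\{0,\dots,2^L\}$,
\begin{equation}\label{eq:RM}
V^2(F)\le\sqrt2\sum_{i=0}^L
\Big(\sum_{0\le b<2^{L-i}}\abs{F((b+1)2^i)-F(b2^i)}^2\Big)^{1/2}.
\end{equation}
It holds because each interval with integer endpoints is tiled by dyadic
intervals, with at most two of each length. We will apply it on $\bbI_s$, where
$L=(a+1)s$.

\subsection{Short variations}
For $t\ge1$ let $[t]$ be the largest point of $\bbI$ not exceeding $t$, and put
$[t]:=1$ for $0\le t<1$. Let $\rho_I:=V^1(\mu_t:t\in I)$, where $I$ runs over
$[0,1]$ and all intervals of all $\calI_s$. In any increasing sequence of times,
each $I$ is entered and left at most once. Hence
\[
V^2((\mu_t-\mu_{[t]})*f:t\ge0)\lesssim\Big(\sum_I(\rho_I*\abs{f})^2\Big)^{1/2}
\le\Big(\sum_I(\rho_I*\abs{f})^{p_*}\Big)^{1/p_*}.
\]
By the inequalities of Minkowski and Young and by \ref{A}, the $\ell^p$ norm of
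this is at most
\[
\Big(\sum_I\norm{\rho_I}_1^{p_*}\Big)^{1/p_*}\norm{f}_p
\lesssim\Big(1+\sum_{s\ge0}2^{s(a+1-ap_*)}\Big)^{1/p_*}\norm{f}_p
\lesssim\norm{f}_p.
\]
In view of \eqref{eq:subadd}, it remains to prove that
\begin{equation}\label{eq:long}
J_2^p((\mu_t*f)_{t\in\bbI})\lesssim\norm{f}_p.
\end{equation}

\subsection{The periodic model}
Let $X:=\Z^d\times[0,1)^d$ with the product of counting and Lebesgue measure. We
regard functions on $\Z^d$ as functions on $X$, which does not change their norms.
For $Q\in\N$ and a finite measure $\nu$ on $\R^d$, define
\[
\nu^Qf(x,w):=\int f(x+Q\floor{w-z/Q})\dif\nu(z),\qquad(x,w)\in X,
\]
with the integer part taken in each coordinate. For fixed $w$ this is a
convolution operator on $\Z^d$, whose multiplier is
\[
\hat\nu^Q(\xi,w):=\int e(-Q\xi\cdot\floor{w-z/Q})\dif\nu(z).
\]

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[label=\textup{(\roman*)}]
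\item For $p_0\in(1,\infty)$ and $r>2$, uniformly in $Q$,
\[
J_2^{p_0}((\nu_t^Qf)_{t\in\bbI})+\norm{V^r(\nu_t^Qf:t\in\bbI)}_{L^{p_0}(X)}
\lesssim\norm{f}_{p_0}.
\]
\item Let $s$ be large, $I\in\calI_s$, and $Q\le2^{n/4}$. If $\alpha\in\T[Q]$ and
$\abs{\theta}_0\le(2Q)^{-1}$, then
\[
\norm{\hat\nu_I^Q(\alpha+\theta,\cdot)-\Psi_I(\theta)}_{L^2([0,1)^d)}\lesssim W^{-c}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $b\in\{0,\dots,Q-1\}^d$, consider the step function
$F_b(z):=f(b+Q\floor{z/Q})$ on $\R^d$. Then
\[
\nu_t^Qf(b+Qx,w)=\nu_t*F_b(Q(x+w)),
\qquad
\sum_bQ^{-d}\norm{F_b}_{L^{p_0}(\R^d)}^{p_0}=\norm{f}_{p_0}^{p_0}.
\]
Applying Theorem~\ref{thm:cont} to each $F_b$ and summing the $p_0$-th powers gives
(i).

In (ii) we may take $\alpha=0$, since $\hat\nu_I^Q$ is invariant under shifts by
$\T[Q]$. Let $j=j(I)$. If $\abs{\theta}_j\le W$, then we use
$Q\floor{w-z/Q}=-z+O(Q)$ to get
\[
\hat\nu_I^Q(\theta,w)=\hat\nu_I(\theta)+O(Q\abs{\theta}_0)
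=\Psi_I(\theta)+O(QW2^{-n}),
\]
which is enough. If $\abs{\theta}_j>W$, then $\Psi_I(\theta)=0$. The function
$\chi(w):=e(Q\theta\cdot(w-\floor{w}))$ is $\Z^d$-periodic and unimodular, and
\[
e(Q\theta\cdot w)\,\hat\nu_I^Q(\theta,w)=\int\chi(w-z/Q)e(\theta\cdot z)\dif\nu_I(z).
\]
The coefficient of $e(b\cdot w)$ in the Fourier series of the right-hand side is
that of $\chi$ multiplied by $\hat\nu_I(\theta-b/Q)$. For all $b\in\Z^d$ we have
$\abs{\theta-b/Q}_j\ge\abs{\theta}_j>W$. Parseval's identity and \ref{B} finish
the proof.
\end{proof}

For $l\in\N_0$, let $Q_l:=\floor{2^{l/2}}!$. Put $\calB_0:=\{0\}$ and
$\calB_l:=\T[Q_l]\setminus\T[Q_{l-1}]$ for $l\ge1$. Define kernels $g_l$ by
\[
\hat g_l(\xi):=\sum_{\alpha\in\calB_l}G(\alpha)\phi(8Q_l(\xi-\alpha)).
\]
The summands have disjoint supports, and the points of $\calB_l$ have order
greater than $2^{(l-1)/2}$. So $\abs{\hat g_l}\lesssim2^{-cl/2}$ by \ref{C}. By the
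definition of $G$, the corresponding sums over $\T[Q_l]$ and over $\T[Q_{l-1}]$ are
averages of multipliers of the form \eqref{eq:bump}. Hence
$\norm{g_l}_1\lesssim1$. By interpolation, for every $p_0\in(1,\infty)$ there is
$\delta>0$ such that
\begin{equation}\label{eq:gl}
\norm{g_l*f}_{p_0}\lesssim2^{-\delta l}\norm{f}_{p_0}.
\end{equation}

For $I\in\calI_s$ and $t\in\bbI$, define the error terms
\[
E_If:=\mu_I*f-\sum_{l=0}^s\nu_I^{Q_l}(g_l*f),
\qquad
\calE_{s,t}f:=\sum_{I\in\calI_s,\ I\subseteq[1,t]}E_If.
\]
Summing over all intervals up to $t\in\bbI$, we obtain
\begin{equation}\label{eq:decomp}
\mu_t*f=\mu_1*f+\sum_{l\ge0}(\nu_{\max\{t,2^l\}}-\nu_{2^l})^{Q_l}(g_l*f)
+\sum_{s\ge0}\calE_{s,t}f.
\end{equation}

\subsection{Error terms}

\begin{lemma}\label{lem:error}
There is $\delta>0$ such that, for all $s\in\N_0$,
\[
\norm{V^2(\calE_{s,t}f:t\in\bbI)}_{L^p(X)}\lesssim2^{-\delta s}\norm{f}_p.
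\]
\end{lemma}

\begin{proof}
Each $E_I$ is bounded, so we may assume that $s$ is large. Then
$Q_s\le n^{\sqrt n}\le2^{n/4}$. Only $t\in\bbI_s$ matters, because $\calE_{s,t}$
is constant in $t$ on either side of $[n,2n]$.

We begin with an $L^2$ estimate. For $l\le s$ and $I\in\calI_s$, we claim that
\[
\hat\nu_I^{Q_l}(\xi,w)\hat g_l(\xi)
=\sum_{\alpha\in\calB_l}G(\alpha)\Psi_I(\xi-\alpha)+O(W^{-c}),
\]
with the error measured in $L^2(\mathrm{d}w)$, uniformly in $\xi$. If $\xi$ is
within $(4Q_l)^{-1}$ of a point of $\calB_l$ in every coordinate, this follows from
Lemma~\ref{lem:transfer}(ii), since $\phi(8Q_l\theta)=1$ on the support of
$\Psi_I$. For other $\xi$, the left-hand side and the sum both vanish. We add over
$l$ and subtract from \eqref{eq:approxG} with $\Sigma=\calR(W)\cup\T[Q_s]$. This
shows that the multiplier of $E_I$ is
\[
\hat E_I(\xi,w)=\sum_{\alpha\in\calR(W)\setminus\T[Q_s]}G(\alpha)\Psi_I(\xi-\alpha)
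+O(sW^{-c}).
\]
Every $\alpha$ here has order greater than $n^{1/2}$, and at each $\xi$ at most
one $\alpha$ contributes. By \ref{C} and \eqref{eq:Psi},
\[
\sup_\xi\sum_{I\in\calI_s}\norm{\hat E_I(\xi,\cdot)}_{L^2([0,1)^d)}
\lesssim s^2n^{-c/2}+sn^{a+1}W^{-c}\lesssim n^{-c/3}.
\]
By Plancherel's theorem, each of the $O(s)$ square functions in \eqref{eq:RM} has
$L^2(X)$ norm $O(n^{-c/3}\norm{f}_2)$. Thus
\begin{equation}\label{eq:errL2}
\norm{V^2(\calE_{s,t}f:t\in\bbI_s)}_{L^2(X)}\lesssim n^{-c/4}\norm{f}_2.
\end{equation}

Next we show that, for all $p_0\in(1,\infty)$ and $\varepsilon>0$,
\begin{equation}\label{eq:errLp}
\norm{V^2(\calE_{s,t}f:t\in\bbI_s)}_{L^{p_0}(X)}\lesssim n^\varepsilon\norm{f}_{p_0}.
\end{equation}
The left-hand side is at most
\[
\norm{V^2(\mu_t*f:t\in\bbI_s)}_{p_0}
+\sum_{l=0}^s\norm{V^2(\nu_t^{Q_l}(g_l*f):t\in\bbI_s)}_{L^{p_0}(X)}.
\]
To the first term we apply \eqref{eq:RM}. By Khintchine's inequality, each
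resulting square function is controlled by sums $\sum_I\pm\mu_I*f$, and
Theorem~\ref{thm:block} bounds these. For the other terms, H\"older's inequality
gives $V^2\le n^{(a+1)(1/2-1/r)}V^r$ on $\bbI_s$. We take $r>2$ close to $2$ and use
Lemma~\ref{lem:transfer}(i) and \eqref{eq:gl}. This proves \eqref{eq:errLp}.

If $p=2$, we are done by \eqref{eq:errL2}. Otherwise choose $p_0$ so that $p$ lies
strictly between $2$ and $p_0$, and take $\varepsilon$ small. The operator
$f\mapsto V^2(\calE_{s,t}f:t\in\bbI_s)$ is sublinear, so Marcinkiewicz
interpolation between \eqref{eq:errL2} and \eqref{eq:errLp} proves the lemma.
\end{proof}

\subsection{Conclusion}
By Lemma~\ref{lem:transfer}(i) and \eqref{eq:gl}, the $l$-th term of the first
series in \eqref{eq:decomp} has $J_2^p$ quasi-seminorm
$O(2^{-\delta l}\norm{f}_p)$. By Lemma~\ref{lem:error}, the $s$-th term of the
second series has $J_2^p$ quasi-seminorm $O(2^{-\delta s}\norm{f}_p)$. The term
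$\mu_1*f$ does not depend on $t$. Hence \eqref{eq:subadd} gives \eqref{eq:long}.
This proves Theorem~\ref{thm:main}, subject to Proposition~\ref{prop:input}.

\section{Estimates for the kernels of Radon type}\label{sec:radon}

In this section we prove Proposition~\ref{prop:input}. Let
$I=[t_1,t_2]\subseteq[j,j+1]$ and $N:=2^j$. Recall that, for $1\le q\le N$, the
boundary of a convex subset of $[-2N,2N]^k$ meets $O((N/q)^{k-1})$ cubes of a grid
of mesh $q$. In particular, for $t\ge0$ the number
$L_t:=\#(\Omega_{2^t}\cap\Z^k)$ satisfies
\begin{equation}\label{eq:count}
L_t=\abs{\Omega}2^{kt}+O(2^{(k-1)t}),\qquad L_t\simeq2^{kt}.
\end{equation}

\subsection{Size estimates}
The support assertion in \ref{A} is clear. The sets $\Omega_t$ increase with $t$,
so for both operators
\[
\norm{V^1(\mu_t:t\in I)}_1\lesssim N^{-k}(L_{t_2}-L_{t_1})\lesssim\abs{I}+N^{-1}.
\]
For $H_t$ we used here that $\abs{K}\lesssim N^{-k}$ outside $\Omega_N$. This proves
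\ref{A}. The same computation with volumes shows that $\nu_I$ has total variation
$O(\abs{I})$. Its integral is zero, by \eqref{eq:cancel} in the singular case, and
$\abs{\theta\cdot z}\lesssim\abs{\theta}_j$ on its support. Therefore
$\abs{\hat\nu_I(\theta)}\lesssim\abs{I}\abs{\theta}_j$, which is the first Fourier
bound in \ref{B}.

\subsection{Reduction to sums over convex sets}
Let $\calC\subseteq[-2,2]^k$ be convex, and let $\psi:\R^k\to\bbC$ satisfy
$\abs{\psi}\lesssim1$ and $\abs{\psi(y)-\psi(y')}\lesssim\abs{y-y'}^\sigma$. Put
\begin{align*}
\Lambda_j(\xi)&:=N^{-k}\sum_{y\in N\calC\cap\Z^k}\psi(y/N)e(\xi\cdot(y)^\Gamma),\\
\Phi_j(\theta)&:=N^{-k}\int_{N\calC}\psi(y/N)e(\theta\cdot(y)^\Gamma)\dif y.
\end{align*}
Then $\hat\nu_I$ is the difference of two integrals $\Phi_j$, with
$\calC=\Omega_{2^{t_2-j}}$ and $\calC=\Omega_{2^{t_1-j}}$. For $M_t$ we take
$\psi=\abs{\calC}^{-1}$. For $H_t$ we take $\psi(y)=N^kK(Ny)\zeta(y)$, where $\zeta$
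is a fixed Lipschitz function that vanishes on $B(0,c_\Omega/2)$ and equals $1$
outside $B(0,c_\Omega)$. This choice is admissible by \eqref{eq:CZ}.

By \eqref{eq:count}, $\hat\mu_I$ is the difference of the two corresponding sums
$\Lambda_j$, up to an error $O(N^{-1})$. This error is acceptable in \ref{D}. It is
also acceptable in \ref{C}, because $\frakM(j,D)=\T^d$ once
$D\ge N^{\max\abs{\gamma}}$. It thus suffices to study $\Lambda_j$ and $\Phi_j$.

\subsection{Minor arcs and decay}
Suppose that $\abs{\Lambda_j(\xi)}\ge\delta$ with $0<\delta<1/2$. Cut $[-2,2]^k$
into $\delta^{-O(1)}$ cubes on which $\psi$ varies by at most a small multiple of
$\delta$. Replacing $\psi$ by a constant on each cube, we find a convex subset of
$N\calC$ over which the sum of $e(\xi\cdot(y)^\Gamma)$ has modulus at least
$\delta^{O(1)}N^k$. By Theorem~\ref{thm:weyl}, $\xi\in\frakM(j,\delta^{-O(1)})$. In
other words, for some $c>0$,
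\begin{equation}\label{eq:minor}
\abs{\Lambda_j(\xi)}\lesssim D^{-c}\qquad\text{if }\xi\notin\frakM(j,D).
\end{equation}
This is the first part of \ref{C}.

The remaining decay estimates follow by letting $j\to\infty$ in \eqref{eq:minor}.
Let $\alpha$ have order $q\ge2$, and take $\calC=(0,1]^k$ and $\psi=1$. Then
$\Lambda_j(\alpha)\to G(\alpha)$, and $\alpha\notin\frakM(j,q/2)$ for large $j$. So
$\abs{G(\alpha)}\lesssim q^{-c}$, which completes \ref{C}.

Next fix $\calC$, $\psi$, and $\theta$ with $\abs{\theta}_0\ge2$, and let
$\xi_\gamma=2^{-j\abs{\gamma}}\theta_\gamma$. Then $\Lambda_j(\xi)$ is a Riemann sum
that tends to $\Phi_0(\theta)$, and $\xi\notin\frakM(j,\abs{\theta}_0/2)$ for large
$j$. Hence $\abs{\Phi_0(\theta)}\lesssim\abs{\theta}_0^{-c}$, a bound that is trivial
for $\abs{\theta}_0<2$. By scaling,
$\abs{\Phi_j(\theta)}\lesssim\abs{\theta}_j^{-c}$, which completes \ref{B}.

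\subsection{Major arcs}
Let $\alpha$ have order $q$, and put $\tau:=qN^{-1}(1+\abs{\theta}_j)$. We may
assume that $\tau\le1$, since otherwise \ref{D} is trivial. Tile $\R^k$ by the cubes
$qz+[0,q)^k$, $z\in\Z^k$. Those that meet the boundary of $N\calC$ contribute
$O(q/N)$ to $\Lambda_j$ and to $\Phi_j$. On a cube contained in $N\calC$, the
function $\psi(y/N)e(\theta\cdot(y)^\Gamma)$ varies by $O(\tau^\sigma)$, and the sum
of $e(\alpha\cdot(y)^\Gamma)$ over the lattice points equals $q^kG(\alpha)$.
Therefore
\[
\Lambda_j(\alpha+\theta)=G(\alpha)\Phi_j(\theta)+O(\tau^\sigma).
\]
This gives \ref{D} for any $c\le\sigma$, and Proposition~\ref{prop:input} is proved.

\appendix
\section{Weyl sums in several variables}\label{sec:weyl}

The next result is known, and we include a proof for completeness. It follows the
usual pattern of restriction to lines and induction on the degree, compare
\cite{SW99} and \cite[Appendix A]{MSZ20c}. We write $\norm{x}_\T$ for the distance
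from $x$ to $\Z$.

\begin{theorem}\label{thm:weyl}
For $k,l\in\N$ there is $C$ with the following property. Let
$P(y)=\sum_{0<\abs{\gamma}\le l}\xi_\gamma y^\gamma$ be a real polynomial on
$\R^k$. Let $N\ge1$, let $\calC\subseteq[-2N,2N]^k$ be convex, and let
$0<\delta<1/2$. If
\[
\abs[\Big]{\sum_{y\in\calC\cap\Z^k}e(P(y))}\ge\delta N^k,
\]
then there is a positive integer $q\le\delta^{-C}$ such that
$\norm{q\xi_\gamma}_\T\le\delta^{-C}N^{-\abs{\gamma}}$ for all $\gamma$.
\end{theorem}

We start from the classical estimate for the leading coefficient in one variable.

\begin{lemma}[Weyl; see {\cite[Lemma 4.4]{GT12}}]\label{lem:weyl1}
For $l\in\N$ there is $C$ with the following property. Let $g$ be a real polynomial
of degree $l$ with leading coefficient $\beta$, let $L\in\N$, and let
$0<\delta<1/2$. If $\abs{\sum_{x=1}^Le(g(x))}\ge\delta L$, then
$\norm{q\beta}_\T\le\delta^{-C}L^{-l}$ for some positive integer $q\le\delta^{-C}$.
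\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
We use induction on $l$. Let $P_l$ be the homogeneous part of $P$ of degree $l$,
and let $v\in\{0,\dots,l\}^k\setminus\{0\}$. By convexity, $\calC\cap\Z^k$ splits
into $O(N^{k-1})$ arithmetic progressions with difference $v$, each of length
$O(N)$. On one of them the sum has modulus $\gtrsim\delta N$, and so its length is
$\gtrsim\delta N$. Along this progression the coefficient of degree $l$ of $P$ is
$P_l(v)$. By Lemma~\ref{lem:weyl1}, there is $q_v\le\delta^{-O(1)}$ with
$\norm{q_vP_l(v)}_\T\le\delta^{-O(1)}N^{-l}$. (If $P_l(v)=0$, take $q_v=1$.)

By Lagrange interpolation, the coefficients of $P_l$ are fixed rational linear
combinations of the values $P_l(v)$. Hence there is $q\le\delta^{-O(1)}$ such that
\[
\xi_\gamma=b_\gamma/q+\theta_\gamma,\qquad b_\gamma\in\Z,\qquad
\abs{\theta_\gamma}\le\delta^{-O(1)}N^{-l}\qquad\text{for }\abs{\gamma}=l.
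\]
If $l=1$, the proof is complete. Otherwise write $e(P_l)=\chi_1\chi_2$, where
\[
\chi_1(y):=e\Big(\sum_{\abs{\gamma}=l}b_\gamma y^\gamma/q\Big),\qquad
\chi_2(y):=e\Big(\sum_{\abs{\gamma}=l}\theta_\gamma y^\gamma\Big).
\]
The function $\chi_1$ is $q$-periodic on $\Z^k$. It is therefore a combination of
the $q^k$ characters $e(b\cdot y/q)$, with coefficients bounded by $1$. The cube
$[-2N,2N]^k$ can be cut into $\delta^{-O(1)}$ cubes on which $\chi_2$ varies by at
most a small multiple of $\delta$. Replace $\chi_2$ by a constant on each of these
cubes and expand $\chi_1$. By the pigeonhole principle, there are a convex set
$\calC'\subseteq\calC$ and $b\in\Z^k$ such that
\[
\abs[\Big]{\sum_{y\in\calC'\cap\Z^k}e\big(P(y)-P_l(y)+b\cdot y/q\big)}
\ge\delta^{O(1)}N^k.
\]
This phase has degree at most $l-1$, so the induction hypothesis provides an integer
$q'\le\delta^{-O(1)}$ for it. The product $qq'$ has the required property for $P$.
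\end{proof}

\end{document}
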